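\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On the correlation of parity with quadratic polynomials modulo odd numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a quadratic polynomial modulo an odd number $m$ can correlate with the parity of $n$ bits. Our results are:

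1. In 2006, Due\~nez, Miller, Roy, and Straubing conjectured that the maximum correlation is exactly $\cos(\pi/2m)^{\lceil n/2\rceil}$. This was known for $m=3$, by a theorem of Green, and for $n\le10$. We prove the conjecture for all $n$ and all odd $m$, prime or composite.

2. We show that the maximum is attained only by the polynomials they proposed, whose monomials form a perfect matching. This too was conjectured, and was known for $m=3$.

3. We determine the corresponding boolean correlation up to a factor depending only on $m$. This gives stronger lower bounds for $\mathrm{MAJ}\circ\mathrm{MOD}_m\circ\mathrm{AND}_2$ circuits.

Following Ivanov, Pavlovic, and Viola, we write the squared correlation exactly in terms of one derivative and bound the terms in absolute value. The main new step is to first add the squared correlations of restrictions of the polynomial, which makes the worst terms smaller.
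\end{abstract}

\section{Introduction and our results}

Bounding the correlation between parity and low-degree polynomials modulo an odd number $m$ is a basic problem in circuit complexity. Such bounds give lower bounds for circuits with a majority gate at the top, mod $m$ gates in the middle, and And gates of small fan-in at the bottom \cite{HMPST93,AB01,Gre04}.

Two kinds of exponential bounds apply to general polynomials of degree $d$. The first goes back to Bourgain \cite{Bou05} and Green, Roy, and Straubing \cite{GRS05}. As sharpened by Chattopadhyay \cite{Cha06}, it is $\exp(-\Omega(n/(m2^{m-1})^{d}))$ for every odd $m$. The second is due to Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHLLTV26}, and gives $m\cdot\exp(-\Omega(n/(md)^2))$ for prime $m$. Neither identifies the correct base of the exponential, even for $d=2$.

\subsection{The conjecture}

Throughout, $m\ge3$ is odd, $\omega:=e^{2\pi\sqrt{-1}/m}$, and
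\[
q:=\cos(\pi/2m),\qquad \mu:=\lfloor (m+1)/4\rfloor .
\]

\begin{defn}
For a polynomial $f$ over $\Z_m$ in $n$ variables, let
\[
S(f):=\E_{x\in\{-1,1\}^n}\,x_1\cdots x_n\,\omega^{f(x)}.
\]
The \emph{correlation} of $f$ with parity is $|S(f)|$.
\end{defn}

Constant terms and squares do not affect $|S(f)|$. So we write a quadratic polynomial as
\[
f(x)=\sum_{i<j}A_{ij}x_ix_j+\sum_iL_ix_i,
\]
where $A$ is a symmetric matrix over $\Z_m$ with zero diagonal. We call $f$ a \emph{matching polynomial} if, up to a permutation of the variables, it is
\begin{align*}
&\mu(\pm x_1x_2\pm x_3x_4\pm\dots\pm x_{n-1}x_n)&&\text{for even }n,\\
&\mu(\pm x_1x_2\pm\dots\pm x_{n-2}x_{n-1}\pm x_n)&&\text{for odd }n.
\end{align*}

\begin{example}\label{ex:matching}
In one and two variables respectively, $|S(\mu x_1)|=|S(\mu x_1x_2)|=\sin(2\pi\mu/m)=q$. Correlation is multiplicative over disjoint sets of variables. Hence $\mu\sum_ix_i$ has correlation $q^n$, and every matching polynomial has correlation $q^{\lceil n/2\rceil}$.
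\end{example}

\begin{conjecture}[Due\~nez, Miller, Roy, and Straubing \cite{DMRS06}]\label{conj}
For every odd $m\ge3$, every $n$, and every quadratic $f$, we have $|S(f)|\le q^{\lceil n/2\rceil}$.
\end{conjecture}

\subsubsection{Earlier exact results}

Green \cite{Gre04} proved the case $m=3$, that is, $|S(f)|\le(\sqrt3/2)^{\lceil n/2\rceil}$. His induction uses identities special to cube roots of unity. For general odd $m$, the conjecture was proved in \cite{DMRS06} when $n\le10$, and when the graph of $f$ is close to a forest. The same paper suggested that only matching polynomials are optimal, and that all others lose a further factor $q$. Green and Roy \cite{GR10} confirmed both statements for $m=3$.

Ivanov, Pavlovic, and Viola \cite{IPV23} solved the problem with the moduli exchanged. For large $n$, they found the quadratic polynomials modulo $2$ that correlate best with the complex mod functions. They note that attempts to extend Green's theorem had failed, and they do not treat polynomials modulo odd numbers. Their method is our starting point.

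\subsection{Our main result: Proof of Conjecture \ref{conj}}

\begin{thm}\label{thm:main}
Let $m\ge5$ be odd, let $n\ge1$, and let $f$ be quadratic over $\Z_m$. Then:
\begin{enumerate}
\item $|S(f)|\le\cos(\pi/2m)^{\lceil n/2\rceil}$.
\item Equality holds if and only if $f$ is a matching polynomial.
\end{enumerate}
\end{thm}

Together with Green's theorem, this proves Conjecture \ref{conj} in full. For large $m$ the bound is about $\exp(-\pi^2n/16m^2)$. For composite $m$, the exponent in \cite{Cha06} was exponentially small in $m$. We do not prove that every non-optimal polynomial loses a full factor $q$; that question remains open for $m\ge5$.

\subsection{Boolean correlation}

A mod $m$ gate outputs a bit rather than a root of unity. For $F:\Z_m\to\{-1,1\}$ define
\[
B(F,f):=\left|\E_x\,x_1\cdots x_n\,F(f(x))\right|,
\]
where $f$ may now have a constant term.

\begin{thm}\label{thm:boolean}
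Let $m\ge3$ be odd and $n\ge1$.
\begin{enumerate}
\item The maximum of $B(F,f)$ over all $F$ and all quadratic $f$ lies between $q^{\lceil n/2\rceil}$ and $\sqrt{m-1}\cdot q^{\lceil n/2\rceil}$.
\item A $\mathrm{MAJ}\circ\mathrm{MOD}_m\circ\mathrm{AND}_2$ circuit for parity has at least $\frac12q^{-\lceil n/2\rceil}$ mod $m$ gates.
\end{enumerate}
\end{thm}

\subsection{Proof sketch of Theorem \ref{thm:main}}

It suffices to prove $|S(f)|^2\le q^n$, because the rounding for odd $n$ follows by homogenizing $f$.

The idea of \cite{IPV23} is to expand the squared correlation using a single derivative, without Cauchy--Schwarz. The derivative is linear, so each term factors over the coordinates. For the optimal polynomial all terms are non-negative, so one can take absolute values and still hope for an exact bound.

We take the derivative between the points $a+b$ and $a-b$, and sum over $b$. Writing $\cs(u):=\cos(2\pi u/m)$, this gives
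\begin{equation}\label{eq:sketch}
|S(f)|^2=\E_a\prod_{j:a_j=0}\bigl(-\cs(z_j)\bigr),\qquad z:=2(Aa+L),
\end{equation}
where $a$ is the midpoint of two random points of the cube. For matching polynomials the terms are again non-negative. But absolute values now fail badly on other polynomials. For $f=0$ every term is $\pm1$, although $S(f)=0$.

\subsubsection{Padding}

Let $\lambda:=1-q^2$. Since $m$ is odd, the factors in (\ref{eq:sketch}) lie in the interval $[-1,1-2\lambda]$, which is not centered at $0$. We show that adding non-negative constants to the factors can only increase the expectation. The increase is a weighted sum of squared correlations of polynomials obtained from $f$ by setting variables to $0$. We call this \emph{padding}.

Adding $\lambda$ centers the interval, and we get at once
\[
|S(f)|^2\le\left(\frac{1+q^2}{2}\right)^n.
\]
This is the arithmetic mean of $1$ and $q^2$, where we want the geometric mean. The loss is only about $1+\lambda^2/8$ per variable.

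\subsubsection{Padding one side of a cut}

For a single monomial $\mu x_1x_2$, padding loses nothing if it is applied to just one of the two variables. To imitate this, we fix a prime $p\mid m$ and take disjoint sets $X,X'$ of variables, as large as possible, such that the submatrix $A_{X,X'}$ is invertible modulo $p$. We leave $X$ unpadded. The bound then becomes a weight enumerator of a linear code, and invertibility shows that $X\cup X'$ contributes at most $q$ per variable.

\subsubsection{The remaining variables}

It remains to recover the small loss on the other variables. By maximality of the cut, their coefficients are determined modulo $p$ by their columns in $X\cup X'$. A set of variables whose columns have very low rank can be detached cheaply. It then contributes $q^2$ per variable, as in a linear polynomial. The columns that are left split into a bounded number of independent sets. They add redundancy to the code, and the resulting gain exceeds the loss.

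\subsubsection{Related techniques}

Equation (\ref{eq:sketch}) can be read as a computation with discrete Wigner functions \cite{Gro06}. In that language, padding replaces a rank-one operator by a larger positive operator. This is akin to the semidefinite bounds of Wang, Wilde, and Su \cite{WWS20} for magic states. We also use Odlyzko's bound on the measure of a subspace \cite{Odl88} and Edmonds' matroid partition theorem \cite{Edm65}. A dichotomy based on the rank of a quadratic form up to its diagonal was used by Lee \cite{Lee15} for a different problem.

\section{Derivatives}\label{sec:derivatives}

Let $\sn(u):=\sin(2\pi u/m)$. We use the constants
\[
\lambda=1-q^2,\qquad\gamma:=\cos(\pi/m)=2q^2-1,\qquad\alpha:=\frac{1+q^2}{2}.
\]

\begin{fact}\label{fact:trig}
Let $u\in\Z_m$.
\begin{enumerate}
\item $-\gamma\le\cs(u)\le1$. If $u\ne0$ then $\cs(u)\le2\gamma^2-1$ and $|\cs(u)|\le\gamma$.
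\item $|\sn(u)|\le q$, with equality if and only if $u=\pm\mu$.
\end{enumerate}
\end{fact}

\begin{proof}
The angles $2\pi u/m$ closest to $\pi$ are $\pi\pm\pi/m$, and the nonzero ones closest to $0$ are $\pm2\pi/m$. This gives Item 1. Next, $2\sn(u)^2=1-\cs(2u)\le2q^2$, with equality exactly when $4u=\pm1$ in $\Z_m$. Finally, $4\mu=m\pm1$.
\end{proof}

From now on $a\in\{-1,0,1\}^n$ has independent coordinates, equal to $0$ with probability $1/2$ and to each of $\pm1$ with probability $1/4$. We set $z_j(a):=2(Aa+L)_j\in\Z_m$.

\begin{defn}
For $\tau\in[0,\infty)^n$, the \emph{padded contribution} of $f$ at $a$ is
\[
c_a(f,\tau):=\prod_{j:a_j=0}\bigl(\tau_j-\cs(z_j(a))\bigr).
\]
\end{defn}

For $J\subseteq[n]$, let $f^J$ be the polynomial in $n-|J|$ variables obtained by setting $x_j=0$ for $j\in J$. If $J=[n]$ then $S(f^J)=1$.

\begin{lem}[Padding]\label{lem:padding}
We have
\[
\E_a\,c_a(f,\tau)=\sum_{J\subseteq[n]}|S(f^J)|^2\prod_{j\in J}\frac{\tau_j}{2}.
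\]
In particular, $|S(f)|^2\le\E_a|c_a(f,\tau)|$.
\end{lem}

\begin{proof}
Expand each $|S(f^J)|^2$ as a sum over pairs $x,x'$ that vanish on $J$ and are $\pm1$ elsewhere. Write $x=a+b$ and $x'=a-b$. The right-hand side becomes a weighted sum of $\omega^{f(a+b)-f(a-b)}$. The weight is a product over the coordinates, with the following factors.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
coordinate $j$ & $(a_j,b_j)$ & factor\\
\hline\hline
$x_j=x'_j=\pm1$ & $(\pm1,0)$ & $1/4$\\
\hline
$x_j=-x'_j=\pm1$ & $(0,\pm1)$ & $-1/4$\\
\hline
$x_j=x'_j=0$ & $(0,0)$ & $\tau_j/2$\\
\hline
\end{tabular}
\end{center}
Since $f$ is quadratic, $f(a+b)-f(a-b)=\sum_jb_jz_j(a)$. So for fixed $a$ the sum over $b$ factors. A coordinate with $a_j\ne0$ gives $1/4$, and a coordinate with $a_j=0$ gives $\frac12(\tau_j-\cs(z_j(a)))$. This proves the identity. All terms on its right-hand side are non-negative, and the term $J=\emptyset$ is $|S(f)|^2$.
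\end{proof}

By Fact \ref{fact:trig}, $|\lambda-\cs(u)|\le q^2$ for every $u$. Taking $\tau_j=\lambda$ for all $j$ gives the following.

\begin{cor}
Every quadratic $f$ satisfies $|S(f)|^2\le\alpha^n$.
\end{cor}

\section{Correlation of bilinear polynomials}\label{sec:bilinear}

We record two simple facts. The first identifies the optimal polynomials in the bilinear case.

\begin{lem}\label{lem:bilinear}
Let $X,X'$ partition $[n]$ into two halves, and let $f=\sum_{i\in X',j\in X}A_{ij}x_ix_j$, where $A_{X',X}$ has no zero column. If $|S(f)|=q^{n/2}$ then $f$ is a matching polynomial.
\end{lem}

\begin{proof}
Averaging over $x_{X'}$ first,
\[
|S(f)|\le\E_{x_X}\prod_{i\in X'}\bigl|\sn\bigl((A_{X',X}\,x_X)_i\bigr)\bigr|.
\]
By Fact \ref{fact:trig}, each form $(A_{X',X}\,x_X)_i$ must take only the values $\pm\mu$ on the cube.

Suppose one of these forms has two nonzero coefficients $u,v$. Fix its other variables, so that it takes the values $s\pm u\pm v$ for some $s$. The two-element sets $\{s\pm u\}+v$ and $\{s\pm u\}-v$ must then coincide. So a two-element set is invariant under adding $2v$. This is impossible, since $2v$ has order at least $3$.

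Thus each row has exactly one nonzero entry, which is $\pm\mu$. As no column is zero, these entries form a perfect matching.
\end{proof}

The second fact reduces odd $n$ to even $n$; see \cite{Gre04} for a similar step.

\begin{claim}\label{claim:odd}
Let $n$ be odd and $f=Q+\ell$, where $Q$ is the degree-two part and $\ell$ is the linear part. Let $f^+:=Q(x)+x_{n+1}\ell(x)$. Then $S(f^+)=S(f)$. Moreover, $f^+$ is a matching polynomial if and only if $f$ is.
\end{claim}

\begin{proof}
Replacing $x$ by $-x$ shows that $S(Q-\ell)=-S(Q+\ell)$. Hence $S(f^+)=\frac12(S(Q+\ell)-S(Q-\ell))=S(f)$. The last assertion follows from the definition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix an odd $m\ge5$ and any prime $p$ dividing $m$.

\begin{defn}
A \emph{nonsingular cut} of $f$ is a pair $(X,X')$ of disjoint subsets of $[n]$, with $|X|=|X'|$, such that $A_{X,X'}$ is invertible modulo $p$. The empty pair is allowed. Let $r$ be the largest value of $|X|$ in such a pair. A nonsingular cut with $|X|=r$ is \emph{maximum}.
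\end{defn}

Theorem \ref{thm:main} follows from a bound in terms of $r$ and an analysis of equality.

\begin{thm}\label{thm:cut}
There is $\theta<1$, depending only on $m$, such that every quadratic $f$ satisfies $|S(f)|^2\le q^n\theta^{n-2r}$.
\end{thm}

\begin{lem}\label{lem:equality}
If $r=n/2$ and $|S(f)|^2=q^n$ then $f$ is a matching polynomial.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Claim \ref{claim:odd} we may assume $n$ is even. Since $2r\le n$, Theorem \ref{thm:cut} gives Item 1, and shows that equality requires $r=n/2$. Item 2 follows from Lemma \ref{lem:equality} and Example \ref{ex:matching}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}

We need three more constants:
\[
\eps:=\frac1{8q^2},\qquad\beta:=\frac{q^2}{\alpha},\qquad\kappa:=1-4\beta\lambda.
\]
Note that $1/8\le\eps\le1/6$. Direct computation gives
\begin{equation}\label{eq:constants}
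\alpha\kappa=\frac{q^2+2\gamma^2-1}{2},\qquad1-\eps+\eps\kappa=\beta.
\end{equation}
In particular $0<\kappa<1$. For an integer $k\ge1$ let $\beta_k:=1-\eps+\eps\kappa^k$. Let $\Gamma:=m$ if $m$ is prime, and $\Gamma:=m^2$ otherwise.

\begin{defn}
Let $w(v)$ be the number of entries of $v$ that are nonzero modulo $p$. For disjoint $X,Y\subseteq[n]$ define
\[
K(X,Y):=\E_y\,\kappa^{w(A_{Y,X}\,y)}.
\]
Here $y\in\{-1,0,1\}^X$ has independent coordinates, equal to $0$ with probability $1-\eps$ and to each of $\pm1$ with probability $\eps/2$.
\end{defn}

We state four lemmas, deduce the theorem, and then prove the lemmas in order. The first bounds the correlation by the weight enumerator $K$.

\begin{lem}[Weight enumerator]\label{lem:weight}
Let $X,Y,Z$ partition $[n]$, and suppose $p\mid A_{ij}$ for all $i\in[n]$ and $j\in Z$. Then
\[
|S(f)|^2\le q^{2|Z|}\alpha^{|Y|}K(X,Y).
\]
If $Z=\emptyset$ and equality holds, then $A_{X,X}=0$ and $L_X=0$ over $\Z_m$.
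\end{lem}

The second removes the hypothesis on $Z$, at a price that depends on a rank. Given a maximum cut $(X,X')$, let $D:=[n]\setminus(X\cup X')$. For $j\in D$ let $v_j\in\F_p^{X\cup X'}$ be the column $A_{X\cup X',j}$ modulo $p$. For $Z\subseteq D$ let $\rk(Z)$ be the dimension of the span of $\{v_j:j\in Z\}$.

\begin{lem}[Detaching]\label{lem:detach}
Let $(X,X')$ be a maximum cut, let $Z\subseteq D$, and let $Y:=[n]\setminus(X\cup Z)$. Then
\[
|S(f)|^2\le\Gamma^{\rk(Z)}q^{2|Z|}\alpha^{|Y|}K(X,Y).
\]
\end{lem}

The third bounds $K$, with a gain for every additional row that belongs to one of $k$ independent sets.

\begin{lem}[Redundancy]\label{lem:redundancy}
Let $(X,X')$ be a maximum cut and let $X'\subseteq Y\subseteq[n]\setminus X$. Let $E\subseteq Y\setminus X'$ be the disjoint union of sets $E_1,\dots,E_k$, possibly empty. Suppose that the rows of each $A_{E_t,X}$ are linearly independent modulo $p$. Then
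\[
K(X,Y)\le\beta^r(\beta_k/\beta)^{|E|/k}.
\]
\end{lem}

The last says that one value of $k$ makes both the price and the gain favorable.

\begin{lem}[Choice of $k$]\label{lem:k}
There is an integer $k\ge1$, depending only on $m$, such that $\Gamma q^k<1$ and $\beta_k(\alpha/q)^{2k}<\beta$.
\end{lem}

We also use the following theorem, for vectors over $\F_p$.

\begin{fact}[\cite{Edm65}]\label{fact:edmonds}
A finite family of vectors can be partitioned into $k$ linearly independent families, possibly empty, if every subfamily $E$ has at most $k\cdot\rk(E)$ members.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Take a maximum cut $(X,X')$, and take $k$ from Lemma \ref{lem:k}. Let $Z\subseteq D$ be maximal under inclusion subject to $|Z|\ge k\cdot\rk(Z)$. The empty set satisfies this inequality, so $Z$ exists. Put $D':=D\setminus Z$.

Every nonempty $E\subseteq D'$ has $|E|<k\cdot\rk(E)$, since otherwise $Z\cup E$ would contradict maximality. By Fact \ref{fact:edmonds}, $D'$ splits into $k$ sets on each of which the vectors $v_j$ are independent.

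Let $B$ be one of these sets. Choose $I\subseteq X\cup X'$ with $A_{I,B}$ invertible modulo $p$, and take the Laplace expansion of its determinant along the rows in $I\cap X$. Some term is nonzero. Hence $B$ splits into two parts $B_1,B_2$ such that $A_{X,B_1}$ and $A_{X',B_2}$ both have independent columns modulo $p$.

Either the first parts or the second parts of the $k$ sets cover at least half of $D'$. Exchanging $X$ and $X'$ changes neither $D$ nor $\rk$, so we may assume the first parts do. As $A$ is symmetric, their union $E$ satisfies the hypothesis of Lemma \ref{lem:redundancy} with $Y=X'\cup D'$, and $|E|\ge|D'|/2$.

We have $\alpha>q$, so $\beta_k<\beta$ by Lemma \ref{lem:k}. Lemmas \ref{lem:detach} and \ref{lem:redundancy} now give
\begin{align*}
|S(f)|^2&\le\Gamma^{|Z|/k}\,q^{2|Z|}\,\alpha^{r+|D'|}\,\beta^r\,(\beta_k/\beta)^{|D'|/2k}\\
&=q^n\cdot\left(\Gamma^{1/k}q\right)^{|Z|}\cdot\left(\frac{\alpha}{q}\,(\beta_k/\beta)^{1/2k}\right)^{|D'|}.
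\end{align*}
The equality uses $\alpha\beta=q^2$ and $n=2r+|Z|+|D'|$. Both bases in parentheses are less than $1$ by Lemma \ref{lem:k}. Let $\theta$ be the larger of them.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:weight}}

We choose $\tau_j$, and bound $|\tau_j-\cs(z_j)|$, according to the part that contains $j$.

\paragraph{Variables in $Y$.}
Set $\tau_j=\lambda$. Then $|\tau_j-\cs(z_j)|\le q^2$.

\paragraph{Variables in $Z$.}
Here $z_j\equiv2L_j\pmod p$ for every $a$. We claim that a suitable $\tau_j$ gives $|\tau_j-\cs(z_j)|\le\gamma$.

If $p\nmid L_j$ then $z_j\ne0$, and we take $\tau_j=0$. If $p\mid L_j$ we take $\tau_j=1-\gamma$, so that $\tau_j-\cs(z_j)\ge-\gamma$. For the other direction, $z_j$ lies in the subgroup of odd order $m/p$. Therefore
\[
-\cs(z_j)\le\cos(\pi p/m)\le\cos(3\pi/m)=4\gamma^3-3\gamma\le2\gamma-1.
\]
The last step holds because $4\gamma^3-5\gamma+1=(\gamma-1)(4\gamma^2+4\gamma-1)$ and $1/2\le\gamma\le1$. So $\tau_j-\cs(z_j)\le\gamma$, as claimed.

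\paragraph{Variables in $X$.}
Set $\tau_j=0$, and define
\[
h(u):=\frac{\gamma+\cs(u)^2}{1+\gamma}=1-2\eps+2\eps\cs(2u).
\]
Then $|\cs(u)|\le h(u)$ for all $u\in\Z_m$. Indeed, by Fact \ref{fact:trig},
\[
(1+\gamma)\bigl(h(u)-|\cs(u)|\bigr)=\bigl(1-|\cs(u)|\bigr)\bigl(\gamma-|\cs(u)|\bigr)\ge0.
\]

\paragraph{Averaging.}
By Lemma \ref{lem:padding} and the three bounds above,
\begin{equation}\label{eq:three}
|S(f)|^2\le\E_a\prod_{j\in X:a_j=0}h(z_j(a))\prod_{i\in Y:a_i=0}q^2\prod_{j\in Z:a_j=0}\gamma.
\end{equation}
Fix $a$ outside $Y$. Let $T:=\{j\in X:a_j=0\}$ and $s_j:=L_j+\sum_{i\notin Y}A_{ji}a_i$. Draw $y\in\{-1,0,1\}^X$ with independent coordinates as follows. For $j\notin T$ let $y_j=0$. For $j\in T$ let $y_j$ be $0$ with probability $1-2\eps$ and each of $\pm1$ with probability $\eps$. Then $\prod_{j\in T}h(z_j)=\E_y\,\omega^{2\sum_jy_jz_j}$.

The exponent is linear in $a_Y$, so the average over $a_Y$ factors:
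\begin{equation}\label{eq:dual}
\E_{a_Y}\prod_{j\in T}h(z_j(a))\prod_{i\in Y:a_i=0}q^2
=\E_y\,\omega^{4\sum_jy_js_j}\prod_{i\in Y}g\bigl(4(A_{Y,X}\,y)_i\bigr),
\end{equation}
where $g(u):=(q^2+\cs(u))/2$. The function $g$ is strictly positive, because $q^2>\gamma$. Also $g(0)=\alpha$, and $g(u)\le\alpha\kappa$ for $u\ne0$ by Fact \ref{fact:trig} and (\ref{eq:constants}). Dropping the phase, we see that (\ref{eq:dual}) is at most $\alpha^{|Y|}\E_y\kappa^{w(A_{Y,X}y)}$.

Now average over $a_X$. This gives $y$ the distribution in the definition of $K$. Finally, the average over $a_Z$ in (\ref{eq:three}) contributes $((1+\gamma)/2)^{|Z|}=q^{2|Z|}$. This proves the bound.

\paragraph{Equality.}
Suppose $Z=\emptyset$ and equality holds. Then dropping the phase in (\ref{eq:dual}) loses nothing, for every $a_X$. Since $g>0$, the phase equals $1$ for every $y$ supported on $T$. Hence $s_j=0$ whenever $j\in X$ and $a_j=0$. Taking $a_X=0$ gives $L_X=0$. Taking $a_X$ to be each unit vector then gives $A_{X,X}=0$. \qed

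\subsubsection{Proof of Lemma \ref{lem:detach}}

In this proof $\equiv$ denotes congruence modulo $p$. Let $\rho:=\rk(Z)$ and $R:=X\cup Y$.

\paragraph{The columns in $Z$ have rank $\rho$, up to the diagonal.}
For distinct $i,j\in D$, the pair $(X\cup\{i\},X'\cup\{j\})$ is not a nonsingular cut. So its Schur complement vanishes:
\begin{equation}\label{eq:schur}
A_{ij}\equiv A_{i,X'}\,(A_{X,X'})^{-1}A_{X,j},
\end{equation}
where the inverse is taken modulo $p$. Change the diagonal entries of $A$ indexed by $D$ so that (\ref{eq:schur}) also holds for $i=j$. Call the resulting symmetric matrix $M$.

Modulo $p$, the whole column $M_{[n],j}$ is the image of $v_j$ under a linear map that is the same for all $j\in D$. Choose $B\subseteq Z$ such that $\{v_j:j\in B\}$ is a basis for the span of $\{v_j:j\in Z\}$. Then there is a $\rho\times|Z|$ matrix $V$ over $\Z_m$ with $M_{[n],Z}\equiv M_{[n],B}V$. By symmetry of $M$,
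\[
M_{Z,Z}\equiv V^{\top}M_{B,B}V,\qquad A_{R,Z}\equiv A_{R,B}V.
\]
For $\zeta\in\Z_m^\rho$ define
\[
G(\zeta,x_R):=2^{-1}\zeta^{\top}M_{B,B}\,\zeta+x_R^{\top}A_{R,B}\,\zeta.
\]
For fixed $\zeta$ this is affine in $x_R$. Using $x_j^2=1$, on the cube we can write
\[
f(x)=f'(x)+G(Vx_Z,x_R),
\]
where $f'$ is a multilinear quadratic polynomial, possibly with a constant term. By the two congruences, every degree-two coefficient of $f'$ that involves $Z$ is divisible by $p$. The degree-two coefficients within $R$ are those of $f$, so $K(X,Y)$ is unchanged.

\paragraph{Composite $m$.}
By orthogonality of characters,
\[
\omega^{G(Vx_Z,x_R)}=m^{-\rho}\sum_{\zeta,\eta\in\Z_m^\rho}\omega^{\eta\cdot(Vx_Z-\zeta)+G(\zeta,x_R)}.
\]
Each exponent on the right is affine in $x$. Hence $|S(f)|\le m^\rho\max_\ell|S(f'+\ell)|$, where $\ell$ ranges over affine polynomials. Square this and apply Lemma \ref{lem:weight} to $f'+\ell$.

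\paragraph{Prime $m$.}
Now $m=p$, so $f'=f_R(x_R)+\ell(x_Z)$ with $\ell$ linear. Let
\[
\phi(\zeta):=\E_{x_Z}\Bigl[\mathbf 1[Vx_Z=\zeta]\;\omega^{\ell(x_Z)}\prod_{j\in Z}x_j\Bigr].
\]
Then $S(f)=\sum_\zeta\phi(\zeta)\,S(f_R+G(\zeta,\cdot))$, where the sums $S$ on the right are over the variables in $R$. By Lemma \ref{lem:weight} with the third part empty, each of them has squared modulus at most $\alpha^{|Y|}K(X,Y)$.

For every $\eta$, the sum $\sum_\zeta\phi(\zeta)\omega^{\eta\cdot\zeta}$ is the correlation sum of a linear polynomial in $|Z|$ variables. Its modulus is a product of $|Z|$ factors $|\sn(\cdot)|$, and so is at most $q^{|Z|}$. Parseval's identity gives $\sum_\zeta|\phi(\zeta)|^2\le q^{2|Z|}$. By Cauchy--Schwarz, $(\sum_\zeta|\phi(\zeta)|)^2\le m^\rho q^{2|Z|}$, and the lemma follows. \qed

\subsubsection{Proof of Lemma \ref{lem:redundancy}}

We use a weighted form of Odlyzko's argument \cite{Odl88}. Let $y$ be as in the definition of $K$.

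\begin{claim}\label{claim:odlyzko}
Let $\ell_1,\dots,\ell_s$ be linearly independent linear forms over $\F_p$, and let $\kappa_1,\dots,\kappa_s\in(0,1]$. Then
\[
\E_y\prod_{i:\ell_i(y)\ne0}\kappa_i\le\prod_{i=1}^s(1-\eps+\eps\kappa_i).
\]
\end{claim}

\begin{proof}
Let $I\subseteq[s]$. Choose $|I|$ coordinates on which the forms indexed by $I$ remain independent, and fix all other coordinates of $y$. The values $-1,0,1$ are distinct modulo $p$. So at most one setting of the chosen coordinates makes all these forms vanish, and it has probability at most $(1-\eps)^{|I|}$.

Now write the product as $\prod_i(\kappa_i+(1-\kappa_i)\mathbf 1[\ell_i(y)=0])$, expand it, and apply this bound to each term. The result is $\prod_i(\kappa_i+(1-\kappa_i)(1-\eps))$.
\end{proof}

The rows of $A_{X',X}$ form a basis of $\F_p^X$. So for each $t$ there is $X'_t\subseteq X'$, of size $r-|E_t|$, such that the rows indexed by $X'_t\cup E_t$ form a basis. Write $w_I:=w(A_{I,X}\,y)$. Then
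\[
w_Y\ge w_{X'}+\sum_{t=1}^kw_{E_t}\ge\frac1k\sum_{t=1}^k\bigl(w_{X'_t}+k\,w_{E_t}\bigr).
\]
By H\"older's inequality, Claim \ref{claim:odlyzko}, and (\ref{eq:constants}),
\[
K(X,Y)\le\prod_{t=1}^k\left(\E_y\,\kappa^{w_{X'_t}+k\,w_{E_t}}\right)^{1/k}
\le\prod_{t=1}^k\left(\beta^{r-|E_t|}\beta_k^{|E_t|}\right)^{1/k}
=\beta^r(\beta_k/\beta)^{|E|/k}.
\]
This proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:k}}

We use the identities $(\alpha/q)^2=1+\lambda^2/(4q^2)$ and $\beta=1-\lambda/(2-\lambda)$.

Suppose $m=5$, so that $\Gamma=5$ and $q^2=(5+\sqrt5)/8$. Take $k=33$. Then $5q^{33}<0.96$. Also $\eps>0.1381$ and $\kappa<0.64$, so $\beta_k<0.862$. Finally, $(\alpha/q)^{66}<1.09$ and $\beta>0.949$. Since $0.862\cdot1.09<0.94$, both inequalities hold.

Now suppose $m\ge7$, and take $k=\lceil4\ln(m)/\lambda\rceil$. Then
\[
q^k=(1-\lambda)^{k/2}<e^{-\lambda k/2}\le m^{-2}\le1/\Gamma.
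\]
From $\lambda\le\pi^2/(4m^2)$ we get $\lambda<0.0504$ and $\lambda\ln m<0.098$. Hence $\beta>0.974$ and
\[
(\alpha/q)^{2k}\le\exp\left(\frac{k\lambda^2}{4q^2}\right)\le\exp\left(\frac{\lambda\ln m+\lambda^2/4}{1-\lambda}\right)\le e^{0.104}<1.11.
\]
Moreover $\kappa\le1-3\lambda$, so $\kappa^k\le m^{-12}$. As $\eps\ge1/8$, this gives $\beta_k<0.876$. We conclude because $0.876\cdot1.11<0.974$. \qed

\subsection{Proof of Lemma \ref{lem:equality}}

Let $(X,X')$ be a maximum cut, which now covers $[n]$. Apply Lemma \ref{lem:weight} with $Y=X'$ and $Z=\emptyset$, and Lemma \ref{lem:redundancy} with $E=\emptyset$. We obtain
\[
q^n=|S(f)|^2\le\alpha^rK(X,X')\le(\alpha\beta)^r=q^n.
\]
So equality holds in Lemma \ref{lem:weight}, which gives $A_{X,X}=0$ and $L_X=0$. The same argument for $(X',X)$ gives $A_{X',X'}=0$ and $L_{X'}=0$. Thus $f$ is bilinear. The matrix $A_{X',X}$ is invertible modulo $p$, so it has no zero column, and Lemma \ref{lem:bilinear} applies. \qed

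\section{Boolean correlation}\label{sec:boolean}

We now prove Theorem \ref{thm:boolean}. Write $F(z)=\sum_{u\in\Z_m}\widehat F(u)\omega^{uz}$. The term $u=0$ has no correlation with parity. Apply Theorem \ref{thm:main} to each polynomial $uf$, or Green's theorem if $m=3$. This gives
\begin{equation}\label{eq:boolean}
B(F,f)\le q^{\lceil n/2\rceil}\sum_{u\ne0}|\widehat F(u)|.
\end{equation}

\subsection{Proof of Item 1}

The sum in (\ref{eq:boolean}) is at most $\sqrt{m-1}$, by Cauchy--Schwarz and Parseval. For the lower bound, let $f$ be a matching polynomial and let $\delta_z:=\E_x\,x_1\cdots x_n\mathbf 1[f(x)=z]$. Choose $F(z)\in\{-1,1\}$ so that $F(z)\delta_z\ge0$. Then
\[
B(F,f)=\sum_z|\delta_z|\ge\Bigl|\sum_z\delta_z\omega^z\Bigr|=|S(f)|=q^{\lceil n/2\rceil}.
\]

\subsection{Proof of Item 2}

Since $m$ is odd, the input bits are affine functions of the $x_i$ over $\Z_m$. So each mod $m$ gate computes $\pm F(f(x))$ for some quadratic $f$, where $F(z)=1-2\cdot\mathbf 1[z=0]$. For this $F$, the sum in (\ref{eq:boolean}) is $2(m-1)/m<2$.

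Suppose the circuit has $s$ such gates. The number of gates that output $1$ is larger on every accepted input than on every rejected input. So some gate has acceptance probabilities on odd and on even inputs that differ by at least $1/s$. This is the discriminator argument of \cite{HMPST93}. The difference equals $B(F,f)$ for that gate, and hence $1/s\le2q^{\lceil n/2\rceil}$. \qed

\end{document}
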